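\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\p{\partial}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\cH{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Horn inequalities for Steklov eigenvalues]{Horn inequalities of Hersch-Payne-Schiffer type for Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the higher dimensional Hersch-Payne-Schiffer inequalities of Yang-Yu and Karpukhin to a family of product inequalities indexed by the nonzero Littlewood-Richardson coefficients. For functions and coclosed $(n-2)$-forms, on any manifold of dimension $n\geq4$, we prove that this family generates all multiplicative inequalities among the spectra involved. We also answer a question of Hersch, Payne and Schiffer, sharpen the middle degree estimate when $4$ divides $n$, and disprove a rigidity conjecture of Karpukhin.
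\end{abstract}
\maketitle

\section{Introduction}
Throughout, $(M^n,g)$ is a compact connected oriented Riemannian manifold with $\p M\neq\emptyset$, the inclusion of the boundary is $\iota$, and the outward unit normal is $\nu$. The Dirichlet-to-Neumann map sends a function on $\p M$ to the normal derivative of its harmonic extension. Its positive eigenvalues
$$\sigma_1\leq\sigma_2\leq\cdots$$
are the Steklov eigenvalues of $M$; see \cite{CGGS} for a survey. For this operator and for its analogues below, \emph{zero eigenvalues are not counted}, and the others are repeated according to multiplicity.

For a smooth bounded simply connected plane domain of perimeter $L$, Hersch, Payne and Schiffer \cite{HPS} used conjugate harmonic functions to show that
\begin{equation}\label{eqn-HPS}
\sigma_p\sigma_qL^2\leq\begin{cases}(p+q-1)^2\pi^2,&p+q\text{ odd},\\ (p+q)^2\pi^2,&p+q\text{ even}.\end{cases}
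\end{equation}
Versions for other surfaces are due to Girouard and Polterovich \cite{GP} and to Karpukhin \cite{K1}.

In higher dimensions the conjugate of a function is an $(n-2)$-form. For $0\leq r\leq n-2$, let $\mu_k^{(r)}$ be the positive eigenvalues of the Dirichlet-to-Neumann map on $r$-forms of Raulot and Savo \cite{RS}, and let $\lambda_k^{(r)}$ be the eigenvalues of the Hodge Laplacian on coexact $r$-forms of $\p M$. With real coefficients, put
$$\tilde H^{r+1}=\ker\big(\iota^*:H^{r+1}(M)\to H^{r+1}(\p M)\big),\qquad \beta_r=\dim\tilde H^{r+1}.$$
The exact sequence of $(M,\p M)$ and Lefschetz duality give
$$\beta_r=b_{n-r-1}(M)-b_r(\p M)+\dim\iota^*H^r(M).$$
In this notation the theorem of Yang and Yu \cite{YY} reads
\begin{equation}\label{eqn-YY}
\sigma_p\,\mu_q^{(n-2)}\leq\lambda^{(0)}_{p+q-1+\beta_0}.
\end{equation}

Karpukhin \cite{K2}, modifying a definition of Belishev and Sharafutdinov \cite{BS}, considered the operator on $r$-forms of $\p M$ given by
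\begin{equation}\label{eqn-Lambda}
\Lambda^{(r)}\phi=i_\nu d\omega,\qquad\text{where }\Delta\omega=0,\quad\delta\omega=0,\quad\iota^*\omega=\phi.
\end{equation}
Its positive eigenvalues $\sigma_k^{(r)}$ satisfy $\sigma_k^{(0)}=\sigma_k$. He proved that $\mu_k^{(r)}\leq\sigma_k^{(r)}$, and he strengthened \eqref{eqn-YY} to
\begin{equation}\label{eqn-K}
\sigma_p^{(r)}\sigma_q^{(s)}\leq\lambda^{(r)}_{p+q-1+\beta_r},\qquad r+s=n-2.
\end{equation}
In another direction, Shi and Yu \cite{SY1,SY2} extended \eqref{eqn-YY} to estimates for sums of eigenvalues and of their reciprocals.

Our main result bounds products of arbitrarily many eigenvalues. To a set $I=\{i_1<\cdots<i_m\}$ of positive integers attach the partition $[I]=(i_m-m,\dots,i_1-1)$. Three such sets $I,J,K$ of the same size form a \emph{Horn triple} if the Littlewood-Richardson coefficient $c^{[K]}_{[I][J]}$ is nonzero. For example, $I$ and $J$ may be arbitrary and $k_l=i_l+j_l-l$.

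\begin{thm}\label{thm-main}
Let $r,s\geq0$ and $r+s=n-2$. For every Horn triple $(I,J,K)$,
\begin{equation}\label{eqn-main}
\prod_{i\in I}\sigma_i^{(r)}\prod_{j\in J}\sigma_j^{(s)}\leq\prod_{k\in K}\lambda^{(r)}_{k+\beta_r}.
\end{equation}
Consequently the same inequality holds with $\mu$ in place of $\sigma$.
\end{thm}

Sets with one element give \eqref{eqn-K} and \eqref{eqn-YY}. The triple $I=J=K=\{1,\dots,m\}$ gives
\begin{equation}\label{eqn-prod}
\prod_{k=1}^m\sigma_k^{(r)}\sigma_k^{(s)}\leq\prod_{k=1}^m\lambda^{(r)}_{k+\beta_r},
\end{equation}
whereas \eqref{eqn-K} bounds the $k$-th factor by $\lambda^{(r)}_{2k-1+\beta_r}$. This is not a formal consequence of \eqref{eqn-K}: for $\beta_r=0$, the sequences $\sigma^{(r)}=\sigma^{(s)}=(1,2,2,\dots)$ and $\lambda^{(r)}=(1,2,4,4,\dots)$ satisfy \eqref{eqn-K} and violate \eqref{eqn-prod}. On the Euclidean unit ball the three spectra are $l+r$, $l+s$ and $(l+r)(l+s)$, $l\geq1$, with equal multiplicities (see \cite{K2}). So the ball gives equality in \eqref{eqn-prod} for all $n$, $r$ and $m$.

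For surfaces we obtain the following.

\begin{cor}\label{cor-surface}
Let $M$ be a surface of genus $\gamma$ with connected boundary of length $L$. For every $m\geq1$,
$$\prod_{k=1}^{2m}\sigma_k\leq\prod_{k=1}^m\Big(\frac{2\pi(k+\gamma)}{L}\Big)^2,\qquad
\sum_{k=1}^m\frac1{\sigma_{2k-1}\sigma_{2k}}\geq\frac{L^2}{4\pi^2}\sum_{k=1}^m\frac1{(k+\gamma)^2}.$$
Both are equalities for a round disk.
\end{cor}

For $\gamma=0$ the second inequality gives a positive answer to a question from \cite{HPS}, which is recalled and reported as open in the introduction of \cite{SY2}. (The sum displayed there also contains terms $1/(\sigma_{2k}\sigma_{2k+1})$, which only increase it.)

For $r=0$, the degree treated by Yang and Yu, nothing can be added to the list \eqref{eqn-main}.

\begin{thm}\label{thm-complete}
Fix a compact connected oriented manifold $M$ of dimension $n\geq4$ with nonempty boundary. Let $x_i,y_j,z_k$ be real numbers such that
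\begin{equation}\label{eqn-monomial}
\prod_{i=1}^N\big(\sigma_i^{(0)}\big)^{x_i}\prod_{j=1}^N\big(\sigma_j^{(n-2)}\big)^{y_j}\prod_{k=1}^{N+\beta_0}\big(\lambda_k^{(0)}\big)^{z_k}\leq1
\end{equation}
for every Riemannian metric on $M$. Then \eqref{eqn-monomial} is a product of nonnegative powers of the inequalities \eqref{eqn-main} with $r=0$ and of the inequalities saying that the three sequences are nondecreasing.
\end{thm}

We make no such claim for $n\leq3$, for the eigenvalues $\mu_k^{(n-2)}$, or for other pairs of degrees. When $r=s$ and $4$ divides $n$, more can indeed be said. In that case $*d$ is self-adjoint on the coexact $r$-forms of $\p M$. Denote its positive eigenvalues by $\kappa_1^+\leq\kappa_2^+\leq\cdots$ and its negative eigenvalues by $-\kappa_1^-\geq-\kappa_2^-\geq\cdots$. Let $(b^+,b^-)$ be the signature of the intersection form on $\tilde H^{n/2}$, so that $b^++b^-=\beta_r$.

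\begin{thm}\label{thm-curl}
If $4$ divides $n$ and $r=n/2-1$, then for every $p\geq1$,
$$\sigma_p^{(r)}\leq\min\big\{\kappa^+_{p+b^-},\ \kappa^-_{p+b^+}\big\}\leq\big(\lambda^{(r)}_{2p-1+\beta_r}\big)^{1/2}.$$
\end{thm}

The last quantity is the bound given by \eqref{eqn-K} with $p=q$. For example, if $\p M$ is the unit sphere $S^3$ and the intersection form is definite, we get $\sigma_3^{(1)}\leq2$, with equality for the ball. The bound from \eqref{eqn-K} tends to infinity with $b_2(M)$.

Finally, equality in \eqref{eqn-main} occurs on manifolds quite different from balls.

\begin{thm}\label{thm-equality}
Let $n\geq3$, let $\mathbb D$ be the unit disk, and let $\Sigma^{n-2}$ be a closed connected oriented Riemannian manifold. If the metric of $\Sigma$ is multiplied by a sufficiently small constant, then $M=\mathbb D\times\Sigma$ has $\beta_r=0$ and
$$\sigma_k^{(r)}=\sigma_k^{(n-2-r)}=\lambda_k^{(r)}=1\qquad\text{for }1\leq k\leq2b_r(\Sigma).$$
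\end{thm}

For $n=2r+2$, Karpukhin conjectured that equality in \eqref{eqn-K} for all $p=q\leq\frac12\binom{2r+2}{r+1}$ forces $M$ to be a Euclidean ball \cite[Conjecture 1]{K2}. Taking for $\Sigma$ a connected sum of many copies of $S^r\times S^r$, we see that this fails, even topologically, for every $r\geq1$. The same examples attain equality for any given $p=q$. This confirms the sharpness asserted in \cite[Conjecture 2]{K2}, although with manifolds other than the glued balls proposed there.

The proof of Theorem \ref{thm-main} uses the conjugate harmonic forms of \cite{HPS,YY,K2} and a Rayleigh quotient found in \cite[Lemma 2.1]{SY2}. Shi and Yu go on to compare the diagonal entries of two matrices. We instead compare the three spectra with the relative spectra of three quadratic forms on one space, to which the solution of Horn's problem applies. For Theorem \ref{thm-complete} we let $M$ degenerate to weighted graphs, an idea of Colin de Verdi\`ere \cite{CV}. Finite parts of the Steklov spectrum alone were prescribed by Jammes \cite{J}; here three spectra have to be controlled at once.

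\section{Preliminaries}
We collect the facts on differential forms and on matrices that will be needed. Norms and inner products are those of $L^2$, and $A^r$ denotes smooth $r$-forms. For quadratic forms $P>0$ and $Q\geq0$ on a real vector space, put
$$\rho_k(P/Q)=\inf_{\dim W=k}\ \sup_{0\neq u\in W}\frac{P(u)}{Q(u)}.$$

Let $\cH^r$ be the space of closed and coclosed forms in $A^r(M)$. Let $\cH^r_{ex}$, $\cH^r_{co}$ and $\cH_D^r$ be its subspaces of exact forms, of coexact forms, and of forms annihilated by $\iota^*$.

\begin{thm}[Hodge-Morrey-Friedrichs; see \cite{S}]\label{thm-Hodge}
There are orthogonal decompositions
$$A^r(M)=\{d\alpha:\iota^*\alpha=0\}\oplus\{\delta\alpha:i_\nu\alpha=0\}\oplus\cH^r,\qquad \cH^r=\cH_D^r\oplus\cH^r_{co}.$$
The closed forms are the sum of the first and third summands of $A^r(M)$.
\end{thm}

\begin{thm}[Karpukhin \cite{K2}]\label{thm-Lambda}
The problem \eqref{eqn-Lambda} is solvable for every $\phi\in A^r(\p M)$ and defines a symmetric operator $\Lambda^{(r)}$ whose kernel consists of closed forms. The orthogonal complement of the kernel in $L^2$ has an orthonormal basis of smooth eigenforms $\psi_k^{(r)}$ with eigenvalues $\sigma_k^{(r)}\to\infty$. Moreover
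$$\langle\Lambda^{(r)}\phi,\phi\rangle=\min\{\|d\omega\|^2:\omega\in A^r(M),\ \iota^*\omega=\phi\},$$
and the solutions of \eqref{eqn-Lambda} attain the minimum.
\end{thm}

Let $Y^{r+1}\subset A^{r+1}(\p M)$ be the space of pullbacks of closed $(r+1)$-forms of $M$. It contains all exact forms. For $\zeta\in Y^{r+1}$ define
$$F(\zeta)=\inf\{\|\xi\|^2:\xi\in A^{r+1}(M),\ d\xi=0,\ \iota^*\xi=\zeta\}.$$

\begin{lem}\label{lem-dual}
The infimum is attained at a form $\hat\zeta$ depending linearly on $\zeta$. If $r+s=n-2$, then on $Y^{r+1}$ we have
$$\rho_k\big(\|\cdot\|^2/F\big)=\sigma_k^{(s)}\qquad\text{for all }k\geq1.$$
\end{lem}
\begin{proof}
By Theorem \ref{thm-Hodge}, the space of closed $(r+1)$-forms is the orthogonal sum of $\cH_{co}^{r+1}$ and a space annihilated by $\iota^*$, and $\iota^*$ is injective on $\cH^{r+1}_{co}$. So $\iota^*:\cH^{r+1}_{co}\to Y^{r+1}$ is an isomorphism, and its inverse $\zeta\mapsto\hat\zeta$ gives the minimizer.

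For $\psi\in A^s(\p M)$ let $\omega$ solve \eqref{eqn-Lambda} with boundary value $\psi$. Then $\psi\mapsto d\omega$ is a linear map into $\cH^{s+1}_{ex}$ with kernel $\ker\Lambda^{(s)}$. It is onto, because by Theorem \ref{thm-Hodge} every exact form has a coclosed primitive. The Hodge star maps $\cH^{s+1}_{ex}$ isometrically onto $\cH_{co}^{r+1}$. Hence $\psi\mapsto\zeta=\iota^*(*d\omega)$ identifies $A^s(\p M)/\ker\Lambda^{(s)}$ with $Y^{r+1}$. Put $c_j=\langle\psi,\psi_j^{(s)}\rangle$. Since $|\iota^*(*d\omega)|=|i_\nu d\omega|$,
$$F(\zeta)=\|d\omega\|^2=\sum_j\sigma_j^{(s)}c_j^2,\qquad\|\zeta\|^2=\|\Lambda^{(s)}\psi\|^2=\sum_j\big(\sigma_j^{(s)}\big)^2c_j^2.$$
The quotient $\|\zeta\|^2/F(\zeta)$ is at most $\sigma_k^{(s)}$ on the span of the first $k$ eigenforms. It is at least $\sigma_k^{(s)}$ if $c_1=\cdots=c_{k-1}=0$, and every $k$-dimensional subspace contains a nonzero element of this kind.
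\end{proof}

The next theorem is part of the solution of Horn's problem, due to Klyachko \cite{Kl} and Knutson and Tao \cite{KT}, with a complement by Fulton \cite{F2}.

\begin{thm}\label{thm-Horn}
Let $(I,J,K)$ range over the Horn triples of subsets of $\{1,\dots,N\}$.
\begin{enumerate}
\item If $P_0,P_1,P_2$ are positive definite quadratic forms on $\R^N$, then
$$\prod_{i\in I}\rho_i(P_1/P_0)\prod_{j\in J}\rho_j(P_2/P_1)\leq\prod_{k\in K}\rho_k(P_2/P_0).$$
\item If nondecreasing $N$-tuples $a,b,c$ satisfy all the inequalities $\sum_Ia_i+\sum_Jb_j\leq\sum_Kc_k$, then they are the spectra of real symmetric matrices $A,B,C$ with $C\geq A+B$.
\end{enumerate}
\end{thm}

Here is the translation from the published statements. By \cite[Theorem 16]{F1}, singular values in decreasing order satisfy $\prod_Ks_k(GH)\leq\prod_Is_i(G)\prod_Js_j(H)$. In a $P_1$-orthonormal basis, write the matrices of $P_0$ and $P_2$ as $G^2$ and $H^{-2}$ with $G,H$ positive definite. The numbers in (1) are then $s_i(G)^{-2}$, $s_j(H)^{-2}$ and $s_k(GH)^{-2}$. Part (2), for Hermitian matrices and with all signs reversed, is the main theorem of \cite{F2}. By \cite[Theorem 3]{F1}, $A$ and $B$ can be made real without changing the spectra of $A$, $B$ and $A+B$. The $k$-th eigenvalue of $A+B$ is at most $c_k$, so $C$ can be taken diagonal in an eigenbasis of $A+B$.

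\section{Proof of Theorem \ref{thm-main}}
\begin{proof}[Proof of Theorem \ref{thm-main}]
Write $\beta=\beta_r$ and choose $N$ with $I,J,K\subset\{1,\dots,N\}$. Let $W_l$ be the span of the first $l$ coexact eigenforms of degree $r$ of the Hodge Laplacian of $\p M$. For $\phi\in W_{N+\beta}$, the closed form $\widehat{d\phi}$ has exact pullback, so its class lies in $\tilde H^{r+1}$. This space has dimension $\beta$. Hence there is an $N$-dimensional subspace $V\subset W_{N+\beta}$ such that $\widehat{d\phi}$ is exact for all $\phi\in V$. Since $d$ is injective on coexact forms, the quadratic forms
$$P_0(\phi)=\|\phi\|^2,\qquad P_1(\phi)=F(d\phi),\qquad P_2(\phi)=\|d\phi\|^2$$
are positive definite on $V$. We estimate their relative spectra for $1\leq k\leq N$.

The space $V\cap W_{k+\beta}$ has dimension at least $k$, so
\begin{equation}\label{eqn-one}
\rho_k(P_2/P_0)\leq\lambda^{(r)}_{k+\beta}.
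\end{equation}
As $d$ embeds $V$ in $Y^{r+1}$, Lemma \ref{lem-dual} gives
\begin{equation}\label{eqn-two}
\rho_k(P_2/P_1)\geq\sigma_k^{(s)}.
\end{equation}

Next choose $\omega_\phi\in A^r(M)$, linear in $\phi\in V$, with $d\omega_\phi=\widehat{d\phi}$, and put $c_j=\langle\iota^*\omega_\phi,\psi_j^{(r)}\rangle$. The coexact form $\phi$ is orthogonal to the closed form $\iota^*\omega_\phi-\phi$ and to $\ker\Lambda^{(r)}$. Therefore
$$\|\phi\|^2=\langle\iota^*\omega_\phi,\phi\rangle=\sum_jc_j\langle\psi_j^{(r)},\phi\rangle\leq\Big(\sum_jc_j^2\Big)^{1/2}\|\phi\|.$$
Every $k$-dimensional subspace of $V$ contains some $\phi\neq0$ with $c_1=\cdots=c_{k-1}=0$. For this $\phi$, Theorem \ref{thm-Lambda} gives
$$P_1(\phi)=\|d\omega_\phi\|^2\geq\sum_j\sigma_j^{(r)}c_j^2\geq\sigma_k^{(r)}P_0(\phi).$$
Thus
\begin{equation}\label{eqn-three}
\rho_k(P_1/P_0)\geq\sigma_k^{(r)}.
\end{equation}
Inserting \eqref{eqn-one}, \eqref{eqn-two} and \eqref{eqn-three} in Theorem \ref{thm-Horn}(1) yields \eqref{eqn-main}.
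\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-surface}]
Here $r=s=0$, $\beta_0=2\gamma$ and $\lambda^{(0)}_{2k-1}=\lambda^{(0)}_{2k}=(2\pi k/L)^2$. The first inequality is the square root of \eqref{eqn-prod}. Put $x_k=1/(\sigma_{2k-1}\sigma_{2k})$ and $y_k=L^2/(2\pi(k+\gamma))^2$. The first inequality says that all partial sums of the sequence $\log(x_k/y_k)$ are nonnegative. Since $y_k$ is positive and decreasing, the inequality $t-1\geq\log t$ and summation by parts give
$$\sum_{k=1}^m(x_k-y_k)\geq\sum_{k=1}^my_k\log\frac{x_k}{y_k}\geq0.$$
On a round disk $x_k=y_k$ for all $k$.
\end{proof}

\section{Proof of Theorem \ref{thm-complete}}
In this section $n\geq4$ and $\beta=\beta_0$. We abbreviate $\tau_k=\sigma_k^{(n-2)}$ and $\lambda_k=\lambda_k^{(0)}$.

Let $\mathcal V$ be a finite set of vertices with masses $m_v>0$, and let $X$ be $\R^{\mathcal V}$ modulo constants. Put
$$q_0(x)=\min_{c\in\R}\sum_vm_v(x_v-c)^2.$$
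A \emph{network form} on $X$ is a form $\sum_ew_e(x_{e^+}-x_{e^-})^2$ with weights $w_e>0$. Here $e$ runs over the edges of a connected graph on $\mathcal V$, parallel edges being allowed, and $e^\pm$ are the ends of $e$.

\begin{prop}\label{prop-network}
Let $q_2,q_3$ be network forms, and let $q_1$ be a network form obtained from $q_2$ by adding $\beta$ edges $e_1,\dots,e_\beta$. There are smooth metrics $g_h$ on $M$ such that, as $h\to0$,
$$\sigma_k\to\rho_k(q_1/q_0),\qquad\tau_k\to\rho_k(q_3/q_2),\qquad\lambda_k\to\rho_k(q_3/q_0)$$
for $1\leq k\leq\dim X$.
\end{prop}

All three limits will come from the following observation.

\begin{lem}\label{lem-limit}
Let $p,q$ be positive definite forms on $X$. Let $P>0$ and $Q\geq0$ be forms on a space $V$, depending on $h$, and let $S:X\to V$ and $\pi:V\to X$ be linear. Suppose that, uniformly in $x\in X$ and $u\in V$ as $h\to0$,
\begin{gather*}
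P(Sx)\leq(1+o(1))p(x),\qquad Q(Sx)\geq(1-o(1))q(x),\\
p(\pi u)\leq(1+o(1))P(u),\qquad Q(u)\leq(1+o(1))q(\pi u)+o(1)P(u).
\end{gather*}
Then $\rho_k(P/Q)\to\rho_k(p/q)$ for $k\leq\dim X$.
\end{lem}
\begin{proof}
The first line gives $\limsup\rho_k(P/Q)\leq\rho_k(p/q)$. Every $k$-dimensional subspace of $V$ contains some $u\neq0$ such that $\pi u$ is $q$-orthogonal to the first $k-1$ eigenvectors of $p$ relative to $q$. Then $q(\pi u)\leq p(\pi u)/\rho_k(p/q)$, and the second line gives $Q(u)\leq(\rho_k(p/q)^{-1}+o(1))P(u)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-network}]
In this proof functions are Lipschitz, and a closed $1$-form is a smooth closed form plus the differential of a Lipschitz function. By density, this changes neither $F$ nor any of the min-max values.

\smallskip
\emph{Step 1: placing the graphs in $M$.}
Fix a collar $[0,4)\times\p M$ with coordinate $t$ and a closed $(n-1)$-disk $D\subset\p M$, and put $U=[0,3]\times D$. Choose disjoint closed $(n-1)$-disks $D_v$, $v\in\mathcal V$, in the interior of $D$, and put $B_v=[0,2]\times D_v$.

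A tube is an embedded product of $[0,1]$, with coordinate $z$, and a closed ball. For each edge $e$ of $q_3$ choose an $(n-1)$-dimensional tube $S_e$ in the interior of $D$, with end faces in $\p D_{e^-}$ and $\p D_{e^+}$. For each edge $e$ of $q_1$ choose an $n$-dimensional tube $T_e$ with end faces in $\{2\}\times D_{e^-}$ and $\{2\}\times D_{e^+}$, and otherwise disjoint from $[0,2]\times\p M$. Since $n-1\geq3$, the tubes can be taken pairwise disjoint and meeting $\bigcup B_v$ only in their end faces, transversally.

We place the tubes $T_e$ of the edges of $q_2$ inside $U$. The other tubes $T_{e_1},\dots,T_{e_\beta}$, closed up by paths in $U$, give loops $\gamma_1,\dots,\gamma_\beta$. We route these tubes so that the periods along the loops define an isomorphism $\tilde H^1\to\R^\beta$.

Fix a metric $g_0$ which is a product on $[0,1]\times\p M$, gives $D_v$ the volume $m_v$, and makes each tube the Riemannian product of $[0,1]$ with a cross-section of volume $w_e$. All integrals and norms below refer to $g_0$, and constants $C$ do not depend on $h$.

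\smallskip
\emph{Step 2: auxiliary functions and forms.}
Choose functions $u_x$ on $M$, linear in $x\in\R^{\mathcal V}$, such that $u_x=x_v$ on $B_v$, $u_x$ is affine in $z$ on every tube, and $u_x$ is constant when $x$ is constant.

Let a smooth closed $1$-form vanish on all $B_v$, and let $c_e$ be its integral along $T_e$. On $T_e$ it differs from $c_e\,dz$ by the differential of a function vanishing on both end faces. So, by subtracting the differential of a function vanishing on $[0,2]\times\p M$, we can make it equal to $c_e\,dz$ on every $T_e$. We use this twice.

First, the class in $\tilde H^1$ with period $1$ on $\gamma_j$ and $0$ on the other loops has a representative vanishing on $[0,2]\times\p M$. Its integrals along the tubes in $U$ are zero, since $U$ is simply connected. We obtain a closed form $\theta_j$ which equals $dz$ on $T_{e_j}$ and vanishes on $[0,2]\times\p M$ and on the other $T_e$. Put
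$$\xi_x=du_x-\sum_{j=1}^\beta(x_{e_j^+}-x_{e_j^-})\theta_j,\qquad\zeta_x=\iota^*du_x=\iota^*\xi_x.$$
Note that $\xi_x=0$ on each $T_{e_j}$.

Second, the classes with zero periods on all $\gamma_j$ form a complement of $\tilde H^1$ in $H^1(M)$, and they have representatives vanishing on $U$. We obtain a finite dimensional space $\mathcal G$ of closed forms, vanishing on $[0,2]\times D$ and on all $T_e$, which maps isomorphically onto $\iota^*H^1(M)$. Thus every $\zeta\in Y^1$ can be written as
\begin{equation}\label{eqn-split}
\zeta=du+\iota^*\eta,\qquad\eta\in\mathcal G,
\end{equation}
where $\eta$ is unique and $u$ is unique up to a locally constant function on $\p M$.

For a function $u$ on $M$ or on $\p M$, let $\pi u\in\R^{\mathcal V}$ be the list of its means over the disks $D_v$. For $\zeta$ as in \eqref{eqn-split} put $\pi\zeta=\pi u$, which is well defined in $X$.

\smallskip
\emph{Step 3: the metrics.}
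Put $\e=h^{n-3}$. Let $f_*$ equal $1$ on the $B_v$. Outside the $B_v$, let it equal $\e^{1/(n-2)}$ on the $T_e$, $h^2$ on the $S_e$, and $h^3$ everywhere else. Using cutoff functions of small neighborhoods of these pieces, choose a smooth function $f$ such that
\begin{itemize}
\item $f_*\leq f\leq1$ on $M$, and $f=h^3$ on $\p M\setminus D$;
\item $f(t,y)\leq f(0,y)$ for $0\leq t\leq1$ and $y\in\p M$;
\item the set $\{f\neq f_*\}$ has volume at most $h^{2n}$ in $M$, and its intersection $Z$ with $\p M$ has volume at most $h^{2n}$ in $\p M$.
\end{itemize}
Both $H^1(M)$ and $H^1(\p M)$ (from here on, Sobolev spaces) map boundedly to $L^a(\p M)$ for some $a>2$. By H\"older's inequality we may take $Z$ so small that also
\begin{equation}\label{eqn-Z}
\int_Z\varphi^2\leq h^{2n}\|\varphi\|_{H^1(M)}^2,\qquad\int_Z\varphi^2\leq h^{2n}\|\varphi\|^2_{H^1(\p M)}
\end{equation}
for all functions $\varphi$ on $M$ and on $\p M$ respectively.

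Let $g_h=\e^2f^2g_0$. After division by $\e^{n-1}$, the relevant quadratic forms of $g_h$ are
\begin{align*}
Q_0(u)&=\min_c\int_{\p M}f^{n-1}(u-c)^2,& E(\xi)&=\e^{-1}\int_Mf^{n-2}|\xi|^2,\\
Q_2(\zeta)&=\inf_{d\xi=0,\ \iota^*\xi=\zeta}E(\xi),& Q_3(\zeta)&=\e^{-2}\int_{\p M}f^{n-3}|\zeta|^2.
\end{align*}
The numbers $\sigma_k$ are the min-max values of $E(du)/Q_0(u)$ on functions on $M$ modulo constants. By Lemma \ref{lem-dual}, the $\tau_k$ are those of $Q_3/Q_2$ on $Y^1$. The $\lambda_k$ are those of $Q_3(du)/Q_0(u)$ on functions on $\p M$ modulo locally constant functions. In this last case $c$ ranges over locally constant functions, which affects nothing below.

The three weights are at least the following, with equality almost everywhere on $\{f=f_*\}$:
$$\begin{array}{c|ccc}
&\text{vertex pieces}&\text{tubes}&\text{elsewhere}\\ \hline
Q_0&1\text{ on }D_v&h^{2n-2}\text{ on }S_e&h^{3n-3}\\
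E&\e^{-1}\text{ on }B_v&1\text{ on }T_e&h^{2n-3}\\
Q_3&\e^{-2}\text{ on }D_v&1\text{ on }S_e&\e
\end{array}$$
No weight exceeds $\e^{-2}$, and $\e^{-2}h^{2n}=h^6$. Hence, as forms on the finite dimensional space $X$,
\begin{equation}\label{eqn-test}
\begin{aligned}
Q_0(u_x)&\to q_0(x),&\qquad E(du_x)&\to q_1(x),\\
E(\xi_x)&\to q_2(x),& Q_3(\zeta_x)&\to q_3(x).
\end{aligned}
\end{equation}

\smallskip
\emph{Step 4: lower bounds for the energies.}
Let $u$ be a function on $M$, and let $\bar u_e^\pm$ be its means over the end faces of $T_e$. The Cauchy-Schwarz inequality on $T_e$, and the trace and Poincar\'e inequalities on $B_{e^\pm}$, give
$$w_e(\bar u_e^+-\bar u_e^-)^2\leq\int_{T_e}|du|^2,\qquad|\bar u_e^\pm-(\pi u)_{e^\pm}|^2\leq C\int_{B_{e^\pm}}|du|^2\leq C\e E(du).$$
This proves the first of the inequalities
\begin{equation}\label{eqn-lower}
\begin{gathered}
q_1(\pi u)\leq(1+o(1))E(du),\qquad q_2(x)\leq(1+o(1))Q_2(\zeta_x),\\
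q_3(\pi\zeta)\leq(1+o(1))Q_3(\zeta).
\end{gathered}
\end{equation}
For the second, any closed extension of $\zeta_x$ has a primitive on $U$ which equals $u_x$ on $D$, and we apply the same argument to this primitive and the tubes of $q_2$. For the third, apply it on the pieces $D_v$ and $S_e$ to the function $u$ of \eqref{eqn-split}, noting that $\zeta=du$ on $D$.

\smallskip
\emph{Step 5: the limit of $\sigma_k$.}
Let $u$ be a function on $M$, and put $x=\pi u$ and $\varphi=u-u_x$. By \eqref{eqn-test} and \eqref{eqn-lower}, $E(d\varphi)\leq CE(du)$. Since $\varphi$ has mean zero on each $D_v$, the trace and Poincar\'e inequalities on $B_v$ and on $M$ give
$$\int_{D_v}\varphi^2\leq C\e E(du),\qquad\|\varphi\|^2_{H^1(M)}\leq Ch^{3-2n}E(du).$$
On $\p M$ we have $f\leq h^2$ outside $Z\cup\bigcup D_v$. With \eqref{eqn-Z} this yields
$$\int_{\p M}f^{n-1}\varphi^2\leq C(\e+h)E(du).$$
By the triangle inequality and \eqref{eqn-test},
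$$Q_0(u)\leq(1+o(1))q_0(\pi u)+o(1)E(du).$$
The other hypotheses of Lemma \ref{lem-limit}, with $Sx=u_x$, are in \eqref{eqn-test} and \eqref{eqn-lower}. So $\sigma_k\to\rho_k(q_1/q_0)$.

\smallskip
\emph{Step 6: the limits of $\lambda_k$ and $\tau_k$.}
Let $\zeta$ be as in \eqref{eqn-split}, and put $x=\pi u$ and $\varphi=u-u_x$ on $\p M$. Then $\varphi$ has mean zero on each $D_v$. After adding a locally constant function to $u$, it also has mean zero on each component of $\p M$ not containing $D$. The form $\zeta'=\zeta-\zeta_x=d\varphi+\iota^*\eta$ satisfies $Q_3(\zeta')\leq CQ_3(\zeta)$ by \eqref{eqn-test} and \eqref{eqn-lower}. Its cohomology class determines $\eta$ and is controlled by $\|\zeta'\|$. So the Poincar\'e inequality gives
$$\int_{D_v}\varphi^2\leq C\e^2Q_3(\zeta),\qquad\|\varphi\|^2_{H^1(\p M)}+\|\eta\|_{L^\infty}^2\leq C\|\zeta'\|^2\leq C\e^{-1}Q_3(\zeta).$$
As $\eta$ vanishes on $D$, on the $B_v$ and on the $T_e$, it follows that
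\begin{gather*}
Q_3(\iota^*\eta)\leq C\e\|\eta\|^2_{L^\infty}\leq CQ_3(\zeta),\\
E(\eta)\leq C(h^{2n-3}+\e^{-1}h^{2n})\|\eta\|^2_{L^\infty}\leq C(h^n+h^6)Q_3(\zeta).
\end{gather*}
In particular $Q_3(d\varphi)\leq CQ_3(\zeta)$. Using \eqref{eqn-Z} and $h^{2n-4}=\e^2h^2$, we also get
\begin{equation}\label{eqn-small}
\e^{-1}\int_{\p M}f^{n-2}\varphi^2\leq C(\e+h^2)Q_3(\zeta).
\end{equation}

Since $f^{n-1}\leq\e^{-1}f^{n-2}$, the case $\eta=0$ of \eqref{eqn-small} gives
$$Q_0(u)\leq(1+o(1))q_0(\pi u)+o(1)Q_3(du).$$
By \eqref{eqn-test}, \eqref{eqn-lower} and Lemma \ref{lem-limit}, $\lambda_k\to\rho_k(q_3/q_0)$.

For general $\zeta$, define $\tilde\varphi(t,y)=(1-t)\varphi(y)$ on $[0,1]\times\p M$ and $\tilde\varphi=0$ elsewhere. Because $f(t,y)\leq f(0,y)\leq1$,
$$E(d\tilde\varphi)\leq\e^{-1}\int_{\p M}f^{n-2}\big(|d\varphi|^2+\varphi^2\big)\leq\e Q_3(d\varphi)+C(\e+h^2)Q_3(\zeta).$$
The closed form $\xi_x+d\tilde\varphi+\eta$ extends $\zeta$, and its last two terms have energy $o(1)Q_3(\zeta)$. Therefore
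$$Q_2(\zeta)\leq(1+o(1))q_2(\pi\zeta)+o(1)Q_3(\zeta).$$
By \eqref{eqn-test}, \eqref{eqn-lower} and Lemma \ref{lem-limit} with $Sx=\zeta_x$, we conclude that $\tau_k\to\rho_k(q_3/q_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-complete}]
Let $\mathcal S\subset\R^{3N+\beta}$ be the closure of the set of vectors
$$\big((\log\sigma_i)_{i\leq N},\ (\log\tau_j)_{j\leq N},\ (\log\lambda_k)_{k\leq N+\beta}\big)$$
given by metrics on $M$, and let $\mathcal T$ be the closure of $\bigcup_{t>0}t^{-1}\mathcal S$. Let $\mathcal K$ be the polyhedral cone of triples $(a,b,c)$ of nondecreasing sequences, of lengths $N$, $N$ and $N+\beta$, such that
$$\sum_{i\in I}a_i+\sum_{j\in J}b_j\leq\sum_{k\in K}c_{k+\beta}$$
for all Horn triples in $\{1,\dots,N\}$. The logarithm of the left side of \eqref{eqn-monomial} is a linear functional which is nonpositive on $\mathcal S$, hence on $\mathcal T$. By Farkas' lemma it suffices to prove that $\mathcal K\subset\mathcal T$.

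We first prove a claim. Let $A,B$ be real symmetric matrices of size $N'\geq N$, and let $c_1,\dots,c_\beta\in\R$. Form a vector $\mathbf v$ from the $N$ smallest eigenvalues of $A$, the $N$ smallest of $B$, and the $N+\beta$ smallest of $(A+B)\oplus\mathrm{diag}(c_1,\dots,c_\beta)$. The claim is that $\mathbf v\in\mathcal T$.

Take vertices $0,\dots,N'$ of mass $1$, and identify $(X,q_0)$ with Euclidean $\R^{N'}$. The squares $(x_v-x_{v'})^2$, $v<v'$, are a basis of the quadratic forms on $X$, and in this basis all coefficients of $q_0$ equal $1/(N'+1)$. So for small $t>0$ the matrices $1+tA$ and $1+t(A+B)$ define network forms $q_2$ and $q_3$ on the complete graph.

Now add vertices $v_1,\dots,v_\beta$ of mass $m$. Join $v_j$ to the vertex $0$ with weight $m/2$ in $q_2$ and with weight $m\exp(tc_j)$ in $q_3$. Let the additional edge $e_j$ of $q_1$ join the same two vertices, with weight $3m/2$. Use $\sqrt m\,(x_{v_j}-x_0)$ as the new coordinates. As $m\to0$, the matrix of $q_0$ tends to the identity, while those of $q_1,q_2,q_3$ are
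$$(1+tA)\oplus2,\qquad(1+tA)\oplus\tfrac12,\qquad(1+t(A+B))\oplus\mathrm{diag}(\exp(tc_j)).$$
For small $t$, the second blocks contribute eigenvalues near $2$ to $q_1/q_0$ and to $q_3/q_2$, and these are not among the first $N$. The first block of $q_3/q_2$ has the eigenvalues of a symmetric matrix $1+tB+O(t^2)$. By Proposition \ref{prop-network}, the closed set $\mathcal S$ therefore contains a vector $t\mathbf v+O(t^2)$. The claim follows.

Let $(a,b,c)\in\mathcal K$. By Theorem \ref{thm-Horn}(2) there are real symmetric matrices $A,B,C$ with spectra $a$, $b$, $(c_{\beta+1},\dots,c_{\beta+N})$ and with $C\geq A+B$. Put $R=(2(C-A-B))^{1/2}$. Identifying matrices with quadratic forms, define on $\R^N\times\R^N$
$$A_T(x,y)=A(x)+|Ty|^2,\qquad B_T(x,y)=B(x)+|Ty-Rx|^2,$$
where $T>0$. Then
$$(A_T+B_T)(x,y)=C(x)+2\,|Ty-\tfrac12Rx|^2.$$
Each of these three forms becomes block diagonal after a linear substitution that tends to the identity as $T\to\infty$. By the min-max principle, their $N$ smallest eigenvalues tend to those of $A$, $B$ and $C$ respectively. Apply the claim to $A_T$, $B_T$ and $c_1,\dots,c_\beta$, and let $T\to\infty$. This gives $(a,b,c)\in\mathcal T$.
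\end{proof}

\section{Proofs of Theorems \ref{thm-curl} and \ref{thm-equality}}
\begin{proof}[Proof of Theorem \ref{thm-curl}]
Give $\p M$ the boundary orientation. Let $W$ be the span of orthonormal eigenforms of $*d$ for $\kappa_1^+,\dots,\kappa^+_{p+b^-}$. For $\phi\in W$,
$$\int_{\p M}\phi\wedge d\phi=\langle\phi,*d\phi\rangle\geq\frac{\|d\phi\|^2}{\kappa^+_{p+b^-}}.$$
If $\omega$ is any extension of $\phi$ to $M$, then $\widehat{d\phi}=d\omega+\eta$ with $d\eta=0$ and $\iota^*\eta=0$. The intersection form takes the value $\int_M\eta\wedge\eta$ on the class $[\widehat{d\phi}]\in\tilde H^{n/2}$. It is nonnegative on a subspace of $\tilde H^{n/2}$ of codimension $b^-$. So there is a $p$-dimensional subspace $V\subset W$ on which $\int_M\eta\wedge\eta\geq0$. For $\phi\in V$, Stokes' theorem gives
$$F(d\phi)=\|\widehat{d\phi}\|^2\geq\int_M\widehat{d\phi}\wedge\widehat{d\phi}=\int_{\p M}\phi\wedge d\phi+\int_M\eta\wedge\eta\geq\frac{\|d\phi\|^2}{\kappa^+_{p+b^-}}.$$
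Since $r=s$, Lemma \ref{lem-dual} yields $\sigma_p^{(r)}\leq\kappa^+_{p+b^-}$. Reversing the orientation gives $\sigma_p^{(r)}\leq\kappa^-_{p+b^+}$.

The numbers $(\kappa_k^+)^2$ and $(\kappa_k^-)^2$ together make up the sequence $\lambda_k^{(r)}$. Among its first $2p-1+b^++b^-$ terms, there are at least $p+b^-$ of the first kind or at least $p+b^+$ of the second. This proves the remaining inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-equality}]
By the K\"unneth formula $\iota^*$ is injective on cohomology, so $\beta_r=0$. Put $s=n-2-r$, and let $t$ be the radial coordinate of $\mathbb D$. Fix a smooth function $\chi$ on $[0,1]$ which vanishes near $0$ and satisfies $\chi(1)=1$ and $\int_0^1\chi^2t^{-1}dt\leq\frac12$. Let $\ell$ be the least positive eigenvalue of the Hodge Laplacian of $\Sigma$, over all degrees. Shrink $\Sigma$ until $\ell\geq1$ and $\ell\geq2\int_0^1(\chi')^2t^{-1}dt$.

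The forms on $\p M=S^1\times\Sigma$ split into those which are harmonic along $\Sigma$ and their orthogonal complement. The splitting is preserved by $d$ and $\delta$, and the Laplacian is at least $\ell$ on the complement. Let $\{\eta_a\}$ be an orthonormal basis of the harmonic $r$-forms of $\Sigma$. A coexact $r$-form on $\p M$ is then $\sum_af_a\eta_a+\phi_1$, where the $f_a$ are functions of mean zero on $S^1$, and $\phi_1$ is coexact and lies in the complement. In particular $\|d\phi_1\|^2\geq\ell\|\phi_1\|^2$, and $\lambda_k^{(r)}=1$ for $k\leq2b_r(\Sigma)$.

Every $\zeta\in Y^{r+1}$ can be written as
$$\zeta=\eta+\sum_adf_a\wedge\eta_a+d\phi_1,$$
with $\eta$ a harmonic $(r+1)$-form of $\Sigma$. If $u_a$ is the harmonic extension of $f_a$ to $\mathbb D$, then
$$\xi=\eta+\sum_adu_a\wedge\eta_a+d(\chi(t)\phi_1)$$
is a closed extension of $\zeta$. In both sums the terms are mutually orthogonal. We have $\|\eta\|_M^2=\frac12\|\eta\|^2_{\p M}$, and $\|du_a\|_{\mathbb D}^2\leq\|df_a\|_{S^1}^2$ by Fourier expansion. Moreover
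$$\|d(\chi\phi_1)\|_M^2\leq\int_0^1\big((\chi')^2\|\phi_1\|^2+\chi^2\|d\phi_1\|^2\big)\frac{dt}t\leq\|d\phi_1\|^2.$$
Hence $F(\zeta)\leq\|\zeta\|^2$, and $\sigma_1^{(s)}\geq1$ by Lemma \ref{lem-dual}. Exchanging $r$ and $s$ gives $\sigma_1^{(r)}\geq1$. For $k\leq2b_r(\Sigma)$, Theorem \ref{thm-main} gives $\sigma_k^{(r)}\sigma_1^{(s)}\leq1$ and $\sigma_1^{(r)}\sigma_k^{(s)}\leq1$. Therefore $\sigma_k^{(r)}=\sigma_k^{(s)}=1$.
\end{proof}

\end{document}
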